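\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\oF}{\overline F}
\newcommand{\oH}{\overline H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}
\title{\bf On the optimal rate of convergence in periodic homogenization of monotone systems of ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove error estimates for the periodic homogenization of monotone systems of first-order ODEs, finite or indexed by a lattice. This answers a question of Ibrahim and Monneau. The error is $O(1/|\log\eps|)$ in general. It is $O(\eps^{1/3})$ in the absence of slow variables, which is the case of generalized Frenkel--Kontorova models. Both rates are optimal. For the classical Frenkel--Kontorova and Peierls--Nabarro models, we also show that the effective velocity is H\"older continuous in the driving force, with the optimal exponent $1/2$, uniformly in the slope and in the dimension. As applications, we obtain algebraic rates for Frenkel--Kontorova lattices under a slowly varying load and for the homogenization of the Peierls--Nabarro model of dislocations.
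\end{abstract}

\section{Introduction}
\subsection{Homogenization of a monotone system of ODEs}
Fix integers $d\ge0$ and $N,m\ge1$, and let $\mathcal N=\{k\in\Z^d:|k|\le m\}$. We study the solution $u^\eps=(u^\eps_1,\dots,u^\eps_N)$ of
\begin{equation}\label{main}
\left\{\begin{aligned}
&\partial_tu_a^\eps(t,x)=F_a\Big(\Big(\frac{u_a^\eps(t,x+\eps k)}{\eps}\Big)_{k\in\mathcal N},\frac t\eps,u^\eps(t,x),x,t\Big),\quad t>0,\ x\in\R^d,\ 1\le a\le N,\\
&u^\eps(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
where $0<\eps\le1$ and $u_0:\R^d\to\R^N$ is $K$-Lipschitz. On each translate of $\eps\Z^d$ this is a closed system of ODEs. We use the Euclidean norm on $\R^d$ and the maximum norm on $\R^{\mathcal N}$ and $\R^N$. Adding a number to a vector means adding it to every component. The functions $F_a(V,\tau,r,x,t)$ satisfy:
\begin{itemize}
\item (A1) {\bf Regularity:} $F_a$ is continuous, $|F_a(0,\tau,r,x,t)|\le\beta$, and, for some $\alpha\ge1$,
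$$|F_a(V,\tau,r,x,t)-F_a(V',\tau,r',x',t')|\le\alpha(|V-V'|+|r-r'|+|x-x'|+|t-t'|);$$
\item (A2) {\bf Periodicity:} $F_a$ is unchanged by $V\mapsto V+1$ and by $\tau\mapsto\tau+1$;
\item (A3) {\bf Monotonicity:} $F_a$ is non-decreasing in $V_k$ for $k\ne0$ and in $r_b$ for $b\ne a$, and the function $c\in\R\mapsto F_a(V,\tau,r+c,x,t)$ is non-increasing.
\end{itemize}
No convexity, coercivity or strict monotonicity is required. We call $(r,x,t)$ the slow variables.

For $d=0$ and $N=1$, \eqref{main} is the scalar ODE for which Ibrahim and Monneau \cite{IM} proved the rate $1/|\log\eps|$. They left open the case of monotone systems. For $d=0$ and $N\ge2$ we get the finite cooperative systems that are periodic in each fast unknown separately: their $a$-th equation cannot involve $u_b^\eps/\eps$ for $b\neq a$, since a periodic monotone function is constant. For $d=N=1$ and no slow variables, we get the generalized Frenkel--Kontorova models of Forcadel, Imbert and Monneau \cite{FIM}.

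The limit problem involves the following function.

\begin{proposition}\textbf{(The effective Hamiltonian $\oF$).}\label{effective}
Fix $a$, $(p,r,x,t)$ with $p\in\R^d$, and $z\in\R$. Let $W$ solve
$$\partial_\tau W(\tau,i)=F_a\big((W(\tau,i+k))_{k\in\mathcal N},\tau,r,x,t\big),\qquad W(0,i)=p\cdot i+z,\qquad i\in\Z^d.$$
Then $W(\tau,0)/\tau$ has a limit $\oF_a(p,r,x,t)$ as $\tau\to\infty$, independent of $z$. The function $\oF$ is uniformly continuous, globally Lipschitz in $p$, and monotone in $r$ in the sense of (A3).
\end{proposition}

The homogenized system is
\begin{equation}\label{hom}
\partial_tu^0_a=\oF_a(Du^0_a,u^0,x,t),\quad 1\le a\le N,\qquad u^0(0,\cdot)=u_0 .
\end{equation}
Let $\mathcal X$ be the set of continuous $u:[0,\infty)\times\R^d\to\R^N$ such that $u(0,\cdot)=u_0$ and $u-u_0$ is bounded on each strip $Q_T=[0,T]\times\R^d$. Picard iteration gives a unique solution $u^\eps\in\mathcal X$ of \eqref{main}.

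\begin{proposition}\textbf{(Existence and uniqueness).}\label{wp}
System \eqref{hom} has exactly one viscosity solution $u^0\in\mathcal X$.
\end{proposition}

We call \emph{admissible modulus} a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$, with $\omega(0)=0$ and $\omega(s)\ge s$, such that adding a constant $\eta$ to $F_a$ changes $\oF_a$ by at most $\omega(|\eta|)$. If $F$ has no slow variables, we also declare $\omega\equiv0$ admissible. By Proposition \ref{stab} below, there is always an admissible modulus of size $1/|\log s|$. Our main result is the following.

\begin{theorem}\textbf{(Error estimate for monotone systems).}\label{thmain}
Assume (A1)--(A3). Let $T>0$ and let $\omega$ be admissible. There are $C,\delta_0>0$, depending only on $\alpha,\beta,m,K,T,\omega$, such that
\begin{equation}\label{master}
\|u^\eps-u^0\|_{L^\infty(Q_T)}\le C\Big(\delta+\omega(\delta)+\frac\eps{\delta^2}\Big)\qquad\text{for }\sqrt\eps\le\delta\le\delta_0 .
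\end{equation}
For small $\eps$, the left-hand side is at most
\begin{itemize}
\item[(i)] $C/|\log\eps|$ in all cases;
\item[(ii)] $C\eps^{1/3}$ if $F$ has no slow variables;
\item[(iii)] $C(\eps+T/|\log\eps|)$ if $d=0$, where now $C$ and the range of $\eps$ are independent of $T$.
\end{itemize}
\end{theorem}

The constants depend neither on $d$ nor on $N$. The next two examples, proved in the Appendix, show that both rates are optimal at a fixed time.

\begin{example}\label{exlog}
Let $d=0$, $N=1$, $F(V,\tau,r,t)=\operatorname{dist}(V+t,\Z)$ and $u_0=0$. Then $u^0=0$, and $u^\eps(t)\sim t/(2|\log\eps|)$ as $\eps\to0$ for each $t>0$.
\end{example}

\begin{example}\label{exthird}
Let $N=1$ and $u_0(x)=\max\{p\cdot x:p\in[1/8,1/4]^d\}$.

(a) If $d\ge2$, there are $F=F(V)$ satisfying (A1)--(A3) and $c>0$ such that $u^\eps(1,0)-u^0(1,0)\ge c\,\eps^{1/3}$ for all small $\eps$.

(b) If $d=1$ and $\varrho(\eps)\to0$ as $\eps\to0$, there are $F=F(V)$ satisfying (A1)--(A3) and $\eps_n\to0$ such that $u^{\eps_n}(1,0)-u^0(1,0)\ge\varrho(\eps_n)\eps_n^{1/3}$.
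\end{example}

\subsection{Application to the Frenkel--Kontorova and Peierls--Nabarro models}
Let $d\ge1$ and let $f\in C^{1,1}(\R)$ be $1$-periodic. The Frenkel--Kontorova lattice under a load $\sigma$ is
\begin{equation}\label{FK}
\partial_tu^\eps=\frac1\eps\sum_{k\in\mathcal N}a_k\big(u^\eps(t,x+\eps k)-u^\eps(t,x)\big)+f\Big(\frac{u^\eps}\eps\Big)+\sigma(u^\eps,x,t),
\end{equation}
where $a_k=a_{-k}\ge0$, and $\sigma$ is bounded, Lipschitz, and non-increasing in its first argument. This is a special case of \eqref{main}. We write $\oH(p,L)$ for its effective Hamiltonian under the constant load $L$, so that $\oF=\oH(p,\sigma(r,x,t))$.

The Peierls--Nabarro model under a constant stress, which we include in $f$, is
\begin{equation}\label{PN}
\partial_tu^\eps=\I u^\eps+f\Big(\frac{u^\eps}\eps\Big),\qquad
\I\phi(x)=\frac12\int_{\R^d}\big(\phi(x+y)+\phi(x-y)-2\phi(x)\big)\frac{g(y/|y|)}{|y|^{d+1}}\,dy,
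\end{equation}
with $g$ continuous, even and positive, and $u^\eps(0,\cdot)=u_0\in W^{2,\infty}(\R^d)$. We take the following facts from Monneau and Patrizi \cite[Theorems 1.1, 1.2 and Section 4]{MP}. Equation \eqref{PN} and the problem
\begin{equation}\label{cellPN}
\partial_\tau w=\I w+f(w+p\cdot y)+L,\qquad w(0,\cdot)=0,
\end{equation}
are well posed and satisfy the comparison principle among viscosity solutions that are bounded on strips. The limit $\oH(p,L)=\lim_{\tau\to\infty}w(\tau,0)/\tau$ exists. Finally, $u^\eps$ converges locally uniformly to the solution of $\partial_tu^0=\oH(Du^0,\I u^0)$ with $u^0(0,\cdot)=u_0$.

In both models $L\mapsto\oH(p,L)$ is the force--velocity curve, which may be singular at a depinning threshold. The singularity is never worse than for a single particle.

\begin{theorem}\textbf{(Square-root law).}\label{thsqrt}
For both models, all $p\in\R^d$ and all $L,L'\in\R$,
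$$|\oH(p,L)-\oH(p,L')|\le4|L-L'|+\sqrt{\|f''\|_\infty|L-L'|}.$$
\end{theorem}

The exponent is optimal: for $f(v)=\cos2\pi v$ and $L\ge1$, one has $\oH(0,L)=\sqrt{L^2-1}$. Theorem \ref{thsqrt} replaces the logarithmic rate by an algebraic one.

\begin{theorem}\textbf{(Algebraic error estimates).}\label{thappl}
Let $T>0$ and let $\eps$ be small.
\begin{itemize}
\item[(i)] For \eqref{FK} with Lipschitz initial data, $\|u^\eps-u^0\|_{L^\infty(Q_T)}\le C\eps^{1/5}$.
\item[(ii)] For \eqref{PN} with $f$ smooth, $\|u^\eps-u^0\|_{L^\infty(Q_T)}\le C\eps^{1/8}$.
\end{itemize}
\end{theorem}

\begin{rem}
We do not claim that $1/5$ and $1/8$ are optimal. The nonlinearity in Example \ref{exthird} is only Lipschitz, and we do not know the best exponent for \eqref{FK} with a constant load; it is at least $1/3$. Systems in which different types of particles are coupled at the fast scale are not covered by \eqref{main}.
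\end{rem}

\subsection{Brief review of the literature}
The homogenization of ODEs goes back to Piccinini \cite{Pi}. After \cite{IM}, Ni \cite{Ni} sharpened the scalar estimate for short times. He also treated finite systems without slow variables whose orbits are assumed to stay at bounded distance from each other, and a linear system with fast switching. Theorem \ref{thmain}(iii) extends the multiscale estimates of \cite{IM,Ni} to systems. The convergence theorems of \cite{FIM} and \cite{MP} are qualitative, and we know of no earlier rate for either of them.

For coercive first-order Hamilton--Jacobi equations, the rate $\eps^{1/3}$ is due to Capuzzo-Dolcetta and Ishii \cite{CDI}; see \cite{AP} for Hamiltonians periodic in $u/\eps$. In the convex case the rate is $\eps$ \cite{TY,MNT}. Cooperman \cite{Co} gave nonconvex examples with error at least $c\,\eps^{1/2}$. A recent preprint, which we know through its description in \cite[Section 1.1]{LWZ}, obtains the sharp rate $\eps^{1/2}$ in dimension one and lower bounds with exponent $1/3$ in higher dimensions. By Example \ref{exthird}, chains behave differently: their exponent is $1/3$ already for $d=1$.

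Graczyk \cite{Gr} proved that the rotation number is $1/2$-H\"older along smooth monotone families of circle diffeomorphisms. Theorem \ref{thsqrt} is an analogue with infinitely many degrees of freedom. For sliding states of the Frenkel--Kontorova chain see \cite{BM,Qin}, and for a numerical study of its threshold behavior see \cite{CF}.

From \cite{IM} we borrow the plan of freezing the slow variables on short time steps. We combine it with a doubling of variables, as in the analysis of monotone schemes \cite{CL}. The main additional point is a one-step estimate that uses neither correctors nor gradient bounds. Theorem \ref{thsqrt} rests on the identity \eqref{key} for the adjoint of the linearized hull equation.

\subsection{Organization of the paper}
Section \ref{s2} contains a comparison lemma and the ergodicity result. In Section \ref{s3} we prove Proposition \ref{effective} and Theorem \ref{thsqrt}. Section \ref{s4} gives the one-step estimate. It is iterated in Section \ref{s5} to prove Proposition \ref{wp} and Theorem \ref{thmain}. Theorem \ref{thappl} is proved in Section \ref{s6}, and the examples in Section \ref{s7}.

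\section{Ergodicity and preliminary facts}\label{s2}
Set $c_0=2\alpha e^m$. For $z=(z_a(i))$, $1\le a\le N$, $i\in\Z^d$, let $\|z\|_+=\sup_{a,i}e^{-|i|}z_a(i)^+$.

\begin{lemma}\textbf{(Weighted comparison).}\label{comp}
Let $\cF_{a,i}(\tau,U)$ be a $2\alpha$-Lipschitz function, for the maximum norm, of the values $U_b(i+k)$, $1\le b\le N$, $k\in\mathcal N$. Assume that it is non-decreasing in all of them except $U_a(i)$. Let $U,W$ be $C^1$ in $\tau\in[0,M]$, with $|U-W|\le C(1+|i|)$ and
$$\dot U_a(i)-\cF_{a,i}(\tau,U)\le\dot W_a(i)-\cF_{a,i}(\tau,W)+\rho(i),\qquad\rho\ge0 .$$
Then $\|(U-W)(\tau)\|_+\le e^{c_0\tau}\big(\|(U-W)(0)\|_++\tau\|\rho\|_+\big)$. In particular, sub- and supersolutions that are initially ordered remain ordered.
\end{lemma}
\begin{proof}
Let $z=U-W$. Where $z_a(i)\ge0$, we have
$$\cF_{a,i}(\tau,U)\le\cF_{a,i}(\tau,\max(U,W))\le\cF_{a,i}(\tau,W)+2\alpha\max_{b,k}z_b(i+k)^+ .$$
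Hence $\|z(\tau)\|_+\le\|z(0)\|_++\int_0^\tau(c_0\|z\|_++\|\rho\|_+)$, and Gronwall's lemma applies.
\end{proof}

\begin{proposition}\textbf{(Ergodicity).}\label{ergo}
Let $G(V,\tau)$ satisfy (A1)--(A3), and put $b(p)=\beta+\alpha(m|p|+2)$. Let $W^{p,z}$ solve $\dot W(i)=G(W(i+\cdot),\tau)$ with $W(0,i)=p\cdot i+z$. Then $|\dot W^{p,z}|\le b(p)$, and there is a number $\lambda(G,p)$ such that
\begin{equation}\label{osc}
|W^{p,z}(n,i)-p\cdot i-z-n\lambda(G,p)|\le1\qquad\text{for all }n\in\N,\ i\in\Z^d,\ z\in\R .
\end{equation}
Moreover $|\lambda(G,p)|\le b(p)$, and $\lambda(G,p)$ is non-decreasing in $G$.
\end{proposition}
\begin{proof}
This is the classical argument for rotation numbers; compare \cite{FIM,IM}. By uniqueness, $W^{p,z}(\tau,i)=S_\tau(z+p\cdot i)$, where $S_\tau(z)=W^{p,z}(\tau,0)$. The function $S_\tau$ is non-decreasing and $S_\tau(z+1)=S_\tau(z)+1$. So $S_\tau-\mathrm{id}$ has oscillation at most $1$, and $|W(i+k)-W(i)|\le m|p|+1$ for $k\in\mathcal N$. Subtracting an integer from $W$ and using (A1), we get $|\dot W|\le b(p)$.

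Let $M_n^+$ and $M_n^-$ be the supremum and the infimum of $S_n-\mathrm{id}$. Since $W^{p,z}(n,i)\le p\cdot i+z+M_n^+$, comparison and periodicity in $\tau$ give $M^+_{n+n'}\le M_n^++M^+_{n'}$. Likewise $M_n^-$ is superadditive. As $M_n^+-M_n^-\le1$, Fekete's lemma gives $\inf M_n^+/n=\sup M_n^-/n=:\lambda$. Thus $M_n^-\le n\lambda\le M_n^+$, which is \eqref{osc}. The last assertions follow from the bound on $\dot W$ and from comparison.
\end{proof}

\section{Stability results for the effective Hamiltonian}\label{s3}
The logarithmic modulus below was found for scalar equations in \cite{IM}, and proved by a Gronwall argument in \cite{Ni}.

\begin{proposition}\textbf{(Stability in the slope and in the force).}\label{stab}
Let $\omega_*(s)=\inf_{n\ge1}(2/n+e^{c_0n}s)$. Then
$$|\lambda(G,p)-\lambda(G,q)|\le c_0|p-q|,\qquad|\lambda(G+\eta,p)-\lambda(G,p)|\le\omega_*(|\eta|).$$
\end{proposition}
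\begin{proof}
Let $z=c_0n|p-q|$. At time $0$ we have $W^{p,0}-W^{q,z}\le|p-q|(|i|-c_0n)$, so the weighted norm of this difference is at most $|p-q|e^{-c_0n}$. Lemma \ref{comp} and \eqref{osc} give
$$n\lambda(G,p)-1\le c_0n|p-q|+n\lambda(G,q)+1+|p-q| .$$
Divide by $n$ and let $n\to\infty$. Next, by Lemma \ref{comp}, the solutions for $G$ and $G+\eta$ with initial data $p\cdot i$ differ at $(n,0)$ by at most $ne^{c_0n}|\eta|$. The second estimate now follows from \eqref{osc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{effective}]
Take $\oF_a(p,r,x,t)=\lambda(F_a(\cdot,\cdot,r,x,t),p)$. The modulus $\omega_*$ is admissible, and the choice $n=\lceil|\log s|/(2c_0)\rceil$ shows that $\omega_*(s)\le C/|\log s|$ for $s\le1/2$. Since $\lambda$ is non-decreasing in $G$, the function $\oF$ inherits the monotonicity in $r$. For the same reason, every admissible $\omega$ satisfies
\begin{equation}\label{mod}
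|\oF_a(p,r,x,t)-\oF_a(p',r',x',t')|\le c_0|p-p'|+\omega\big(\alpha(|r-r'|+|x-x'|+|t-t'|)\big).
\end{equation}
\end{proof}

We turn to Theorem \ref{thsqrt}. For a $1$-periodic function $\chi$ define, according to the model,
$$\cD_p\chi(z)=\sum_ka_k(\chi(z+p\cdot k)-\chi(z))\qquad\text{or}\qquad\cD_p\chi(z)=\I[y\mapsto\chi(z+p\cdot y)](0).$$
In both cases $\cD_p$ is a Fourier multiplier on $\mathbb T=\R/\Z$ whose symbol is real, even, nonpositive and $O(|n|)$. In the second case the symbol is $-\mu(p)|n|$, where $\mu(p)=\pi^2\int_{S^{d-1}}|p\cdot e|g(e)\,de$ is Lipschitz in $p$. Consequently
\begin{equation}\label{mult}
\int_{\mathbb T}\chi'\,\cD_p\chi=0,\qquad|\lambda|\,\|\chi'\|_{H^j}\le\|\lambda\chi'-\cD_p\chi\|_{H^j}\quad(\lambda\in\R,\ j\ge0).
\end{equation}
A \emph{hull function} for $(\lambda,L)$ is a function $h(z)=z+\chi(z)$, with $\chi\in C^\infty(\mathbb T)$, such that
\begin{equation}\label{hull}
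\lambda h'=\cD_p\chi+f(h)+L,\qquad h'>0 .
\end{equation}
After a translation of $h$ we may assume $\int_{\mathbb T}\chi=0$, and then $|\chi|\le1$.

\begin{lemma}\textbf{(Hull functions and their mobility).}\label{lemhull}
Let $f$ be smooth, let $\gamma=\|f''\|_\infty$, and fix $p$. For each $\lambda\ne0$ there is exactly one $L=L(\lambda)$ for which a hull function exists. The function $L$ is $C^1$ and strictly increasing on $\R\setminus\{0\}$, and
$$|L(\lambda)-\lambda|\le\|f\|_\infty,\qquad L'(\lambda)\ge\frac{8|\lambda|}{16|\lambda|+\gamma}.$$
\end{lemma}
\begin{proof}
Integrating \eqref{hull} over $\mathbb T$ gives the first inequality.

\step{Step 1: The linear problem.}
Let $q\in C^\infty(\mathbb T)$ and $A=\lambda\partial_z-\cD_p-q$. By \eqref{mult}, $A:H^{j+1}\to H^j$ is Fredholm of index $0$, and $\xi$ is smooth whenever $A\xi$ is.

If $\xi\ge0$ is smooth, vanishes somewhere, and $A\xi\ge0$, then $\xi\equiv0$. Indeed, for the lattice operator, and for $p=0$, we have $\lambda\xi'+C\xi\ge0$. So $e^{Cz/\lambda}\xi$ is monotone and vanishes on a translate of $\Z$. In the remaining case $\cD_p\xi\le0$ at a zero of $\xi$, which forces $\xi\equiv0$.

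For $k>\|q\|_\infty$, the operator $A+k$ is injective because $\int\xi(A+k)\xi>0$ for $\xi\ne0$. Its inverse is compact on $C(\mathbb T)$. Evaluating at a minimum point shows that the inverse is positive, and by the previous paragraph it is strongly positive. The same holds for $A^*=-\lambda\partial_z-\cD_p-q$. By the Krein--Rutman theorem, each of $A$ and $A^*$ has exactly one eigenvalue with a positive eigenfunction, and it is simple. Pairing the two eigenfunctions shows that the eigenvalues agree. Thus, if $Aw=0$ for some $w>0$, then $\ker A=\R w$, and $A^*\psi=0$ for some smooth $\psi>0$.

\step{Step 2: Existence.}
Replace $f$ by $sf$, with $s\in[0,1]$. For $s=0$ we have the solution $\chi=0$, $L=\lambda$. At any solution, take $q=sf'(h)$. Differentiating \eqref{hull} gives $Ah'=0$. The linearization of \eqref{hull} in $(\chi,L)$ is
$$\{\xi\in H^2:\textstyle\int\xi=0\}\times\R\to H^1,\qquad(\xi,l)\mapsto A\xi-l,$$
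and it has index $0$. If $A\xi=l$, pairing with $\psi$ gives $l=0$. Then $\xi\in\R h'$, so $\xi=0$. By the implicit function theorem, the set of $s$ for which a hull function exists is open.

This set is also closed. Repeated use of \eqref{mult} bounds $\chi$ in every $H^j$, uniformly in $s$. A limit of solutions has $h'\ge0$ and $\int h'=1$, so $h'>0$ by Step 1. Hence there is a hull function for $s=1$. By the same implicit function theorem, it lies on a local $C^1$ branch in $\lambda$.

\step{Step 3: Uniqueness and monotonicity of $L$.}
Let $h_j$ be a hull function for $(\lambda_j,L_j)$, $j=1,2$. Translate $h_1$ so that $h_1\ge h_2$, with equality at some $z_0$. At this point $h_1'=h_2'$ and $\cD_p(h_1-h_2)\ge0$. Therefore $L_1-L_2\le(\lambda_1-\lambda_2)h_2'(z_0)$, which proves both claims.

\step{Step 4: The bound on $L'$.}
Differentiating \eqref{hull} in $\lambda$ gives $h'+A\,\partial_\lambda\chi=L'$. Normalize $\psi$ by $\int\psi h'=1$. Then $1/L'=\int\psi$. Multiply the equation $-\lambda\psi'=\cD_p\psi+f'(h)\psi$ by $\psi'$ and integrate. By \eqref{mult} the interaction term vanishes, and an integration by parts gives
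\begin{equation}\label{key}
\lambda\int_{\mathbb T}(\psi')^2=\frac12\int_{\mathbb T}f''(h)\,h'\,\psi^2 .
\end{equation}
Let $S=\max\psi$. Since $h'\,dz$ is a probability measure, $\min\psi\le1\le S$. The right-hand side of \eqref{key} is at most $\gamma S/2$ in absolute value. Therefore
$$(S-1)^2\le\Big(\frac12\int|\psi'|\Big)^2\le\frac14\int(\psi')^2\le\frac{\gamma S}{8|\lambda|}.$$
Dividing by $S$, we obtain $1/L'\le S\le2+\gamma/(8|\lambda|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsqrt}]
Assume first that $f$ is smooth. For $L=L(\lambda)$, the function $h(\lambda\tau+p\cdot i)$ solves the lattice system, or $h(\lambda\tau+p\cdot y)-p\cdot y$ solves the equation in \eqref{cellPN}, according to the model. Comparison with these solutions, shifted by $\pm1$, gives
\begin{equation}\label{inverse}
\oH(p,L(\lambda))=\lambda .
\end{equation}
Since $\oH(p,\cdot)$ is non-decreasing, it vanishes on the remaining interval $[L(0^-),L(0^+)]$.

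Let $\eta=L_2-L_1>0$ and $\lambda_j=\oH(p,L_j)$, and suppose that $\ell=\lambda_2-\lambda_1>0$. We have $|\lambda|\ge\ell/4$ on at least half of $[\lambda_1,\lambda_2]$. So
$$\eta\ge\int_{\lambda_1}^{\lambda_2}\frac{8|\lambda|\,d\lambda}{16|\lambda|+\gamma}\ge\frac{\ell^2}{4\ell+\gamma},$$
which gives $\ell\le4\eta+\sqrt{\gamma\eta}$.

For $f\in C^{1,1}$, take mollifications $f_n$ with $\|f_n-f\|_\infty\le1/n$ and $\|f_n''\|_\infty\le\|f''\|_\infty$. By comparison, $\oH_n(p,L-1/n)\le\oH(p,L)\le\oH_n(p,L+1/n)$, and we let $n\to\infty$.
\end{proof}

\section{Basic error estimate}\label{s4}
Here $\omega$ is an admissible modulus, and $C$ depends only on $\alpha,\beta,m$. We often use that $\omega(cs)\le c\,\omega(s)$ for $c\ge1$.

\begin{proposition}\textbf{(One time step).}\label{basic}
Let $u=u^\eps$, $\eps\le\D\le1/(2\alpha)$, $t\in\eps\N$ and $s\in[0,\D]$. Let $x,p\in\R^d$, $r\in\R^N$ and $\kappa\ge0$. Assume that $s\in\eps\N$ or $p=0$, and put
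$$E=C\big(\eps+\kappa\D^2+\D\,\omega((1+|p|)\D)\big).$$
If $u_b(t,x+\xi)\le r_b+p\cdot\xi+\kappa|\xi|^2$ for all $b$ and $\xi$, then
$$u_a(t+s,x)\le r_a+s\oF_a(p,r,x,t)+E\qquad\text{for all }a .$$
If $u_b(t,x+\xi)\ge r_b+p\cdot\xi-\kappa|\xi|^2$ for all $b$ and $\xi$, then $u_a(t+s,x)\ge r_a+s\oF_a(p,r,x,t)-E$ for all $a$.
\end{proposition}
\begin{proof}
The function $-F_a(-V,\tau,-r,x,t)$ also satisfies (A1)--(A3), so it is enough to prove the upper bound. Put $M=\D/\eps$, $R=c_0M$ and $U(\tau,i)=u(t+\eps\tau,x+\eps i)/\eps$. Since $t/\eps$ is an integer,
$$\dot U_a(i)=\cF_{a,i}(\tau,U):=F_a\big(U_a(i+\cdot),\tau,\eps U(i),x+\eps i,t+\eps\tau\big).$$
This $\cF$ satisfies the hypotheses of Lemma \ref{comp}.

\step{Step 1: A supersolution for $|i|\le R$.}
Let
$$\eta=2\alpha\D\big(c_0(1+|p|)+1+b(p)\big)\le C(1+|p|)\D .$$
Let $W_a$ be the solution given by Proposition \ref{ergo} for $G=F_a(\cdot,\cdot,r,x,t)+\eta$ and $z=r_a/\eps+\kappa\eps R^2$. For $\tau\le M$,
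$$|\eps W_a(\tau,i)-\kappa\eps^2R^2-r_a|\le\eps|p||i|+\D(b(p)+\eta).$$
By (A3), removing the common constant $\kappa\eps^2R^2$ from the third argument does not decrease $F_a$. Using (A1) and $\alpha\D\le1/2$, we get
$$\cF_{a,i}(\tau,W)-\dot W_a(i)\le\alpha\big(\eps(1+|p|)|i|+\D(1+b(p)+\eta)\big)-\eta\le\rho(i):=\alpha\eps(1+|p|)(|i|-R)^+ .$$
If $F$ has no slow variables, we take $\eta=0$ and $\rho=0$ instead.

\step{Step 2: Distant sites have little influence.}
At time $0$ we have $U-W\le\kappa\eps(|i|^2-R^2)$. Hence
$$\|(U-W)(0)\|_+\le\kappa\eps(R+1)e^{-R},\qquad\|\rho\|_+\le\alpha\eps(1+|p|)e^{-R}.$$
Since $e^{c_0M-R}=1$, Lemma \ref{comp} yields
$$u_a(t+s,x)\le\eps W_a(s/\eps,0)+C\kappa\D^2+\alpha(1+|p|)\D^2 .$$
The last term is absent when there are no slow variables. Otherwise it is at most $\alpha\D\,\omega((1+|p|)\D)$.

\step{Step 3: Conclusion.}
If $s\in\eps\N$, then \eqref{osc} and the admissibility of $\omega$ give
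$$\eps W_a(s/\eps,0)\le r_a+c_0^2\kappa\D^2+s\oF_a(p,r,x,t)+\D\,\omega(\eta)+\eps .$$
For other $s$ we add $2\eps(b(p)+\eta)$ to the right-hand side. This is at most $C\eps$ when $p=0$.
\end{proof}

In the next proof and in Section \ref{s6}, we use the standard fact that the viscosity inequality also holds at a first contact time, where the maximum is one-sided in $t$.

\begin{proposition}\textbf{(One time step for the homogenized system).}\label{basic0}
Every viscosity solution $u\in\mathcal X$ of \eqref{hom} satisfies Proposition \ref{basic} with $\eps=0$ in $E$, for all $t\ge0$ and $0\le s\le\D$.
\end{proposition}
\begin{proof}
Again we prove the upper bound. Take $\kappa'>\kappa+\omega((1+|p|)\D)/\D$, and set
$$P(s,\xi)=\kappa'e^{\Lambda s/\D}(\D^2+|\xi|^2),\qquad Z_a=r_a+p\cdot\xi+s\oF_a(p,r,x,t)+P .$$
We have $|DP|\le P/\D$. The monotonicity in $r$ and \eqref{mod} give, for $s\le\D$,
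$$\oF_a(DZ_a,Z,x+\xi,t+s)-\oF_a(p,r,x,t)\le\frac{c_0P}\D+\omega\big(C(1+|p|)(\D+|\xi|)\big)\le\frac{C'P}\D .$$
For $\Lambda=C'+1$, the function $Z$ is thus a strict classical supersolution. It lies strictly above $u(t+s,x+\xi)$ for $s=0$ and for large $|\xi|$. At a first contact point we would have $u_a=Z_a$ for some $a$, and $u_b\le Z_b$ for all $b$. Since $\oF_a$ is non-decreasing in $r_b$ for $b\ne a$, this contradicts the viscosity inequality. So $u_a(t+s,x)<Z_a(s,0)$, and we let $\kappa'$ decrease to its lower bound.
\end{proof}

\section{Estimate of the rate of convergence}\label{s5}
We say that $u\in\mathcal X$ has property $(B_\eps)$ if it satisfies both implications of Proposition \ref{basic}. This holds for $u^{\eps'}$ whenever $\eps/\eps'$ is an integer, and for every viscosity solution of \eqref{hom} in $\mathcal X$.

\begin{proposition}\textbf{(Iteration).}\label{iter}
There are $C,\delta_0$ as in Theorem \ref{thmain} such that, if $u$ and $v$ have property $(B_\eps)$ and $\sqrt\eps\le\delta\le\delta_0$, then $|u-v|\le C(\delta+\omega(\delta)+\eps/\delta^2)$ on $Q_T$.
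\end{proposition}
\begin{proof}
Let $\D=\eps\lfloor\delta^2/\eps\rfloor\in[\delta^2/2,\delta^2]$ and $t_n=n\D$. With $C_1=C_1(\alpha,\beta,m)$ to be fixed, put
$$A_n=K\delta+C_1t_n\omega(\delta),\qquad A=K\delta+C_1T\omega(\delta),\qquad B_n=C_1n(\eps+A\D).$$
Choose $\delta_0\le1/(2\alpha)$ so small that $A\le1$. We claim that, for $t_n\le T$,
\begin{equation}\label{ind}
u_a(t_n,x)-v_a(t_n,y)\le B_n+A_n\Big(1+\frac{|x-y|^2}{\delta^2}\Big)\qquad\text{for all }a,x,y .
\end{equation}
For $n=0$ this holds because $u_0$ is $K$-Lipschitz.

Assume \eqref{ind}, fix $x,y$, and call $M\ge0$ its right-hand side. Let $\kappa=A_n/\delta^2$ and $p=2\kappa(x-y)$. Applying \eqref{ind} at $(x+\xi,y+\zeta)$, we obtain
$$u_b(t_n,x+\xi)-v_b(t_n,y+\zeta)\le M+p\cdot(\xi-\zeta)+2\kappa|\xi|^2+2\kappa|\zeta|^2 .$$
Hence $r_b=\inf_\zeta\{v_b(t_n,y+\zeta)-p\cdot\zeta+2\kappa|\zeta|^2\}$ is finite, and
$$u_b(t_n,x+\xi)\le r_b+M+p\cdot\xi+2\kappa|\xi|^2,\qquad v_b(t_n,y+\zeta)\ge r_b+p\cdot\zeta-2\kappa|\zeta|^2 .$$
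The monotonicity in $r$ and \eqref{mod} give $\oF_a(p,r+M,x,t_n)-\oF_a(p,r,y,t_n)\le\omega(\alpha|x-y|)$. So $(B_\eps)$ implies
\begin{equation}\label{onestep}
u_a(t_n+s,x)-v_a(t_n+s,y)\le M+\D\,\omega(\alpha|x-y|)+C\big(\eps+\kappa\D^2+\D\,\omega((1+|p|)\D)\big)
\end{equation}
for $s=\D$, and for all $s\in[0,\D]$ if $x=y$. Now $\kappa\D\le A\le1$, so $(1+|p|)\D\le\delta+2|x-y|$. Also $\omega(\ell)\le(1+\ell/\delta)\omega(\delta)$ for all $\ell\ge0$. For a suitable $C_1$, the right-hand side of \eqref{onestep} is therefore at most
$$M+C_1(\eps+A\D)+C_1\D\,\omega(\delta)\Big(1+\frac{|x-y|^2}{\delta^2}\Big).$$
This proves \eqref{ind} for $n+1$. Taking $x=y$, it also shows that $u_a-v_a\le A_{n+1}+B_{n+1}\le C(A+\eps/\delta^2)$ on $[t_n,t_{n+1}]$. Exchanging $u$ and $v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wp}]
Uniqueness follows from Propositions \ref{basic0} and \ref{iter}, with $\delta=\eps^{1/3}\to0$. Proposition \ref{iter} also shows that $(u^{2^{-j}})_j$ is uniformly Cauchy on each $Q_T$. Let $u^0\in\mathcal X$ be its limit.

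Let a smooth $\phi$ touch $u^0_a$ from above at $(t_0,x_0)$, with $t_0>0$, and let $\theta>0$. For dyadic $t<t_0$ close to $t_0$, set
$$p=D\phi(t,x_0),\qquad r_a=\phi(t,x_0),\qquad r_b=u_b^0(t_0,x_0)+\theta\quad(b\ne a).$$
Since $u^0$ is continuous and grows at most linearly, there is $\kappa$, independent of $t$, such that $u_b^0(t,x_0+\xi)\le r_b+p\cdot\xi+\kappa|\xi|^2$ for all $b,\xi$. Apply Proposition \ref{basic} to $u^{2^{-j}}$, with $\D=t_0-t$, a dyadic $s\le\D$, and $r$ increased by $\|u^{2^{-j}}-u^0\|_{L^\infty(Q_{t_0})}$. Letting $j\to\infty$ and then $s\to\D$, we get
$$\phi(t_0,x_0)-\phi(t,x_0)\le\D\,\oF_a(p,r,x_0,t)+o(\D).$$
Divide by $\D$, let $t\to t_0$, and then let $\theta\to0$. This gives the subsolution inequality. The supersolution inequality is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Estimate \eqref{master} is Proposition \ref{iter} for $u^\eps$ and $u^0$. Taking $\delta=\eps^{1/3}$, we get (i) with $\omega=\omega_*$, and (ii) with $\omega=0$.

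If $d=0$, we repeat the derivation of \eqref{onestep} with $p=0$, $\kappa=0$ and $M=|u^\eps(t_n)-u^0(t_n)|$. Each step then adds at most $C(\eps+\D\,\omega_*(\D))$ to the error. For $\D=\eps\lceil|\log\eps|\rceil$ and small $\eps$, this is at most $C\eps$. There are at most $1+T/\D$ steps, which gives (iii).
\end{proof}

\section{Application: error estimates for dislocation models}\label{s6}
\begin{proof}[Proof of Theorem \ref{thappl}(i)]
By Theorem \ref{thsqrt}, the modulus $\omega(s)=4s+\sqrt{\|f''\|_\infty s}$ is admissible. Take $\delta=\eps^{2/5}$ in \eqref{master}.
\end{proof}

For \eqref{PN} the interaction has infinite range, and we need another one-step estimate. Let $C_0=1+\|\I u_0\|_\infty+\|f\|_\infty$. Comparison gives $|u^\eps(s,\cdot)-u_0|\le C_0s$. The equation is invariant under time shifts and under addition of elements of $\eps\Z$, so a second comparison gives
\begin{equation}\label{time}
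|u^\eps(t+s,x)-u^\eps(t,x)|\le C_0s+\eps .
\end{equation}

\begin{lemma}\textbf{(One time step for the Peierls--Nabarro model).}\label{basicPN}
Let $f$ be smooth, $0<\theta\le1/2$, $\D=\theta^7$ and $\eps\le\theta^8$. Let $u$ be a translate in $x$ of $u^\eps$. Let $\phi$ be smooth, with $\operatorname{osc}\phi\le C_*$ and $|D^2\phi|\le2/\theta$. Let $V(x)$ be the projection of $\oH(D\phi(x),\I\phi(x))$ onto $[-C_0,C_0]$. If $u(t,\cdot)\le\phi$, then
$$u(t+s,x)\le\phi(x)+sV(x)+C\theta\D\qquad\text{for }0\le s\le\D,\ x\in\R^d .$$
If $u(t,\cdot)\ge\phi$, then $u(t+s,x)\ge\phi(x)+sV(x)-C\theta\D$. Here $C$ depends only on $d,f,g,C_0,C_*$.
\end{lemma}
\begin{proof}
We prove the upper bound at $x=0$; the lower bound is symmetric. Put $p=D\phi(0)$, $L=\I\phi(0)$ and $V=V(0)$. If $V=C_0$, the bound follows from \eqref{time}. So we may assume $V\ge\oH(p,L)$.

\step{Step 1: Bounds on the hull function.}
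Let $|\lambda|\ge\theta$, and let $h=\mathrm{id}+\chi$ be a hull function for $(\lambda,L(\lambda))$ at the slope $p$, with $\int\chi=0$. Multiplying \eqref{hull} by $\chi'$ gives
$$|\lambda|\,\|\chi'\|_2^2=\Big|\int f(h)(h'-1)\Big|\le2\|f\|_\infty .$$
Differentiating \eqref{hull} and using \eqref{mult} gives $|\lambda|\,\|\chi''\|_2\le\|f'\|_\infty\|h'\|_2$. Hence, uniformly in $p$ and $\lambda$,
\begin{equation}\label{wiener}
\|\chi'\|_\infty\le2\pi\sum_n|n||\hat\chi_n|\le C\|\chi'\|_2^{1/2}\|\chi''\|_2^{1/2}\le C/\theta .
\end{equation}

\step{Step 2: A barrier.}
Let $\rho=\theta^4$. Fix a smooth $\zeta:\R^d\to[0,1]$ with $\zeta(0)=0$ and $\zeta(\xi)=1$ for $|\xi|\ge1$. Set
$$\Phi(\xi)=\phi(\xi)+2C_0\D\,\zeta(\xi/\rho),\qquad Z(s,\xi)=\eps h\Big(\frac{\lambda s+\Phi(\xi)}\eps\Big)+3\eps .$$
Then $|D^2\Phi|\le C/\theta$. Let $|\xi|\le\rho$, $z=(\lambda s+\Phi(\xi))/\eps$ and $q=D\Phi(\xi)$, so that $|q-p|\le C\theta^3$. We claim that
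\begin{equation}\label{consist}
\I Z(s,\xi)\le L+\cD_p\chi(z)+C_2\theta^2,
\end{equation}
with $C_2$ independent of $\lambda$. Write $Z=\lambda s+3\eps+\Phi+\eps\chi((\lambda s+\Phi)/\eps)$. There are three errors to estimate.

First, the second differences of $\phi$ with increment $y$, taken at $\xi$ and at $0$, differ by at most $C\min(|y|^2/\theta,\rho|y|/\theta,1)$. The cutoff contributes at most $C\D/\rho$ to $\I\Phi$. Integration in $y$ gives $|\I\Phi(\xi)-L|\le C\theta^3|\log\theta|$.

Second, since $\I$ is homogeneous of order $1$, we have $\I[y\mapsto\eps\chi(z+q\cdot y/\eps)](0)=\cD_q\chi(z)$. By \eqref{wiener}, replacing $\Phi(\xi+y)$ by $\Phi(\xi)+q\cdot y$ inside $\chi$ costs at most
$$C\int\min(|y|^2/\theta^2,\eps)\,|y|^{-d-1}dy\le C\sqrt\eps/\theta\le C\theta^3 .$$

Third, $|\cD_q\chi-\cD_p\chi|\le|\mu(q)-\mu(p)|\sum|n||\hat\chi_n|\le C\theta^2$. This proves \eqref{consist}.

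\step{Step 3: Choice of the speed and comparison.}
By Theorem \ref{thsqrt}, $\oH(p,L+C_2\theta^2)\le V+C_3\theta$. Choose $\lambda\in(V+C_3\theta,V+(C_3+3)\theta]$ with $|\lambda|\ge\theta$. Then $\lambda\ge-C_0$, and \eqref{inverse} gives $L(\lambda)>L+C_2\theta^2$.

Since $Z\ge\lambda s+\Phi+2\eps$, we have $u(t+s,\xi)<Z(s,\xi)$ for $s=0$. By \eqref{time}, the same holds for $|\xi|\ge\rho$ and $s\le\D$. At a first contact point we would have $|\xi|<\rho$ and
$$\cD_p\chi(z)+f(h(z))+L(\lambda)=\lambda h'(z)=\partial_sZ\le\I Z+f(h(z)),$$
which contradicts \eqref{consist}. Hence $u(t+s,0)<Z(s,0)\le\phi(0)+\lambda s+4\eps$. This is the desired bound, because $\eps\le\theta\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thappl}(ii)]
Let $\theta=\eps^{1/8}$, $\D=\theta^7$ and $\eps'\le\eps$. Define
$$\overline u(t,x)=\sup_y\Big(u^\eps(t,x+y)-\frac{|y|^2}\theta\Big),\qquad\underline u(t,x)=\inf_y\Big(u^{\eps'}(t,x+y)+\frac{|y|^2}\theta\Big),$$
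and $M(t)=\sup_x(\overline u-\underline u)(t,x)$. Since $u_0$ is Lipschitz, $M(0)\le C\theta$.

Fix $t\le T$. We insert a $C^{1,1}$ function between $\overline u-M(t)$ and $\underline u$. This is Ilmanen's lemma \cite{Il}, and we recall a short proof. Let $w^c$ be the convex envelope of $w=\underline u(t,\cdot)+|x|^2/\theta$. The function $\overline u(t,\cdot)-M(t)+|x|^2/\theta$ is a convex minorant of $w$, so it lies below $w^c$. The second differences of $w$ with increment $y$ are at most $4|y|^2/\theta$. Hence $\frac12(w^c(\cdot+y)+w^c(\cdot-y))-2|y|^2/\theta$ is also a convex minorant of $w$, and lies below $w^c$. Therefore $\phi=w^c-|x|^2/\theta$ satisfies
$$\overline u(t,\cdot)-M(t)\le\phi\le\underline u(t,\cdot),\qquad|D^2\phi|\le2/\theta .$$
Its oscillation is bounded in terms of $\|u_0\|_\infty+C_0T$. After mollification, $\phi$ is smooth and the two inequalities on the left hold up to an error $\eps$.

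For each $y$, apply the upper bound of Lemma \ref{basicPN} to $u^\eps(\cdot,\cdot+y)$ and $\phi+M(t)+\eps+|y|^2/\theta$. Apply the lower bound to $u^{\eps'}(\cdot,\cdot+y)$ and $\phi-\eps-|y|^2/\theta$. The function $V$ is the same in all these applications, so it cancels in the difference:
$$M(t+s)\le M(t)+C\theta\D\qquad(0\le s\le\D).$$
Iterating, we get $u^\eps-u^{\eps'}\le M\le C\theta$ on $Q_T$. The same argument bounds $u^{\eps'}-u^\eps$. It remains to let $\eps'\to0$ and use the convergence theorem of \cite{MP}.
\end{proof}

\section{Appendix: proof of Examples \ref{exlog} and \ref{exthird}}\label{s7}
\begin{proof}[Proof of Example \ref{exlog}]
Each frozen equation has an equilibrium, so $\oF=0$. The function $y=u^\eps/\eps+t$ solves $\eps y'=\operatorname{dist}(y,\Z)+\eps$. It increases by $1$ in time $2\eps\log(1+1/(2\eps))$. Hence
$$u^\eps(t)=\frac t{2\log(1+1/(2\eps))}+O(\eps(1+t)).\qedhere$$
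\end{proof}

\begin{proof}[Proof of Example \ref{exthird}]
The system will follow the slower of two rules. Each slope is blocked by one of the rules. A corner can nevertheless rise, because each rule acts on the slopes that it does not block. The position of a particle modulo $1$ decides which rule it follows.

\step{Step 1: The system.}
Let $Q=[1/8,1/4]^d$ and $m=9$. Let $\Gamma_1,\Gamma_2:\R^d\to[0,\infty)$ be $1$-Lipschitz for $|\cdot|_\infty$, with $\Gamma_1\Gamma_2=0$; they are chosen in Step 4. Let $h_1(z)=z+\frac1{10}\sin2\pi z$ and $h_2(z)=z$. Both are increasing and $2$-Lipschitz, with $3$-Lipschitz inverses. For $\nu=1,2$, with $e$ running over $\pm e_1,\dots,\pm e_d$, define
$$\Phi_\nu(V)=\max_{p\in Q}\Big\{\Gamma_\nu(p)+\min_e\max_{1\le l\le9}(V_{le}-l\,p\cdot e)\Big\},\qquad F(V)=\min_{\nu}h_\nu\big(\Phi_\nu(h_\nu^{-1}V)\big)-V_0,$$
where $h_\nu^{-1}$ acts on each component. Then $F$ satisfies (A1)--(A3).

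\step{Step 2: The homogenized solution does not rise.}
Given $q\in\R^d$, choose $\nu$ with $\Gamma_\nu(q)=0$. Then
$$\Phi_\nu\big((q\cdot(i+k))_k\big)\le q\cdot i+\max_{p\in Q}(\Gamma_\nu(p)-|p-q|_\infty)\le q\cdot i .$$
So $h_\nu(q\cdot i)$ is a stationary supersolution, and $\oF(q)\le0$. Hence $u^0(1,0)\le u_0(0)=0$.

\step{Step 3: A rising subsolution.}
Suppose that the points $p_j=p_0+j\delta e_1$, $|j|\le J$, lie in $Q$, where $J\ge1$ is an integer. Suppose also that $\Gamma_\nu(p_j)\ge\delta/2$ whenever $j\equiv\nu\pmod2$. We show that
\begin{equation}\label{rise}
u^\eps(1,0)\ge\delta/12-\eps\qquad\text{if }\eps\ge2\delta/J^2 .
\end{equation}
For $0\le\tau\le J^2/(2\delta)$, put
$$\ell_j(\tau,i)=p_j\cdot i+\frac{\tau\delta}{12}\Big(1-\frac{j^2}{J^2}\Big),\qquad A_\nu=\max\{\ell_j:\ j\equiv\nu\ (\mathrm{mod}\ 2)\ \text{or}\ |j|=J\},\qquad Y=\min_\nu h_\nu(A_\nu).$$
For $|j|<J$ we have $\ell_j=\frac12(\ell_{j-1}+\ell_{j+1})+\tau\delta/(12J^2)$. Therefore $|A_1-A_2|\le1/20$. It follows that $Y=h_1(A_1)$ where $\sin2\pi A_1\le-1/2$, and $Y=h_2(A_2)$ where $\sin2\pi A_1\ge1/2$. Each of these two conditions defines an arc of length $1/3$ in $\R/\Z$. The nine values $A_1(\tau,i+le)$, $1\le l\le9$, are monotone in $l$, with gaps in $[1/8,1/4]$. So they meet both arcs, and
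\begin{equation}\label{read}
\text{for all }\tau,i,e,\nu\text{ there is }l\in\{1,\dots,9\}\text{ with }Y(\tau,i+le)=h_\nu(A_\nu(\tau,i+le)).
\end{equation}

The function $Y$ is non-decreasing and $\delta/6$-Lipschitz in $\tau$. Define $Z$ by $\dot Z=Y-Z$ and $Z(0)=Y(0)$. Then $Z\ge Y-\delta/6$ and $Z\ge Y(0)$. We claim that
$$\Phi_\nu\big(h_\nu^{-1}Z(\tau,i+\cdot)\big)\ge\ell_j(\tau,i)$$
for every $j$ occurring in $A_\nu$. Take $p=p_j$ in the definition of $\Phi_\nu$. If $j\equiv\nu$, then $h_\nu^{-1}Z\ge A_\nu-\delta/2\ge\ell_j-\delta/2$ at the sites given by \eqref{read}, and $\Gamma_\nu(p_j)$ makes up for the loss. If $|j|=J$, then $\ell_j$ does not depend on $\tau$, and we use $Z\ge Y(0)$ together with \eqref{read} at time $0$. This proves the claim.

Consequently $F(Z(\tau,i+\cdot))\ge(Y-Z)(\tau,i)=\dot Z(\tau,i)$, so $Z$ is a subsolution. Moreover $Z(0,i)\le A_2(0,i)\le u_0(i)=u_0(\eps i)/\eps$. Finally,
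$$Z(\tau,0)\ge A_2(\tau,0)-\frac3{20}-\frac\delta6\ge\frac{\tau\delta}{12}-1 .$$
Comparison up to time $\tau=1/\eps$ gives \eqref{rise}.

\step{Step 4: Choice of $\Gamma_1$ and $\Gamma_2$.}
We use a sequence of families $p^n_j=p_0^n+j\delta_ne_1\in Q$, $|j|\le J_n$, such that the open cubes with centers $p_j^n$ and sides $\delta_n$ are pairwise disjoint. Then the functions
$$\Gamma_\nu(p)=\sup_{n,\ j\equiv\nu}\big(\delta_n/2-|p-p_j^n|_\infty\big)^+$$
meet the requirements of Step 1, and \eqref{rise} holds for every $n$.

(a) For $d\ge2$ and $n\ge2$, take $\delta_n=4^{-n}$, $J_n=4^{n-2}$ and $p_0^n=(\frac3{16},\frac18+2\delta_n,\frac18,\dots,\frac18)$. The second coordinate separates the cubes of different families. We have $2\delta_n/J_n^2=512\delta_n^3$. For small $\eps$, the largest $\delta_n$ with $512\delta_n^3\le\eps$ is at least $\eps^{1/3}/32$. So \eqref{rise} gives (a).

(b) For $d=1$, take disjoint intervals in $Q$ with centers $p_0^n$ and lengths $4l_n$. Put $\delta_n=l_n/J_n$ and $\eps_n=2\delta_n/J_n^2$. If $J_n\ge7$, then \eqref{rise} gives
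$$u^{\eps_n}(1,0)\ge\frac{\delta_n}{24}=\frac{(l_n^2/2)^{1/3}}{24}\,\eps_n^{1/3}.$$
It suffices to choose $J_n$ so large that $\eps_n\le1/n$ and $\varrho(\eps_n)\le(l_n^2/2)^{1/3}/24$.
\end{proof}

\end{document}
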